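\documentclass[a4paper,12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\Kh}[1]{\llbracket #1\rrbracket}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hPhi}{\widehat\Phi}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\diag}{diag}

\title{A four-saddle homotopy for crossing change on $\mathfrak{sl}_2$ tangle homology and the categorified Vassiliev skein relation}
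\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorems of Ito and Yoshida on the genus-one morphism, a degree $0$ crossing change on the universal Khovanov complex.
Namely, we show that sliding a strand past a double point changes this morphism, up to sign, by one explicit homotopy made of four saddles.
The argument needs neither higher homotopies nor a computation of morphism spaces, and it works in Bar-Natan's undotted category over any commutative ring.
As a consequence, we recover the extension of $\mathfrak{sl}_2$ homology to singular tangles, together with the categorified Vassiliev skein relation and the FI relation.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Our aim is to prove, by elementary means, that Khovanov homology has a crossing change compatible with isotopies of singular tangles.

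Write $\sigma$, $\sigma^{-1}$ and $\tau$ for the positive crossing, the negative crossing and the double point, with both strands directed upward.
In Vassiliev theory~\cite{Vassiliev,BirmanLin}, a link invariant $v$ is extended to singular links by the rule $v(\tau)=v(\sigma)-v(\sigma^{-1})$.
For Bar-Natan's complex $\Kh{-}$~\cite{BarNatan}, the difference should become the mapping cone of a chain map $\Kh{\sigma^{-1}}\to\Kh{\sigma}$.
The cone is an invariant provided the map respects the moves of double points, which read as follows in braid notation:
\begin{equation}
\label{eq:moves}
\sigma_1^{-\epsilon}\tau_2\sigma_1^{\epsilon}\leftrightarrow\sigma_2^{\epsilon}\tau_1\sigma_2^{-\epsilon}
\quad(\epsilon=\pm1)\ ,\qquad
\tau\sigma\leftrightarrow\sigma\tau\ .
\end{equation}
We call the first two the \emph{slide moves} and the last the \emph{twist move}.

Ito and Yoshida found such a map, the \emph{genus-one morphism} $\hPhi$, first over $\mathbb F_2$~\cite{IY19} and then in general~\cite{IY20}.
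The following statements are theirs.
The coefficients lie in an arbitrary commutative ring.

\begin{mainthm}[Proposition~\ref{prop:Phi}, Theorems~\ref{thm:inv} and~\ref{thm:RI}]
\label{main:1}
The chain map $\hPhi:\Kh{\sigma^{-1}}\to\Kh{\sigma}$ preserves both gradings, and
\begin{enumerate}[label=\upshape(\arabic*)]
\item for each move in \eqref{eq:moves}, the maps $\hPhi$ on the two sides form a homotopy commutative square with chain homotopy equivalences;
\item it intertwines the equivalences of the negative and positive Reidemeister~I moves.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Proposition~\ref{prop:skein}, Theorem~\ref{thm:sing}]
\label{main:2}
The complex $\Kh{D}$ extends to singular tangle diagrams in such a way that
\[
\Kh{D}\cong\Cone\bigl(\hPhi:\Kh{D^-}\to\Kh{D^+}\bigr)
\]
whenever $D^\pm$ are the two resolutions of a double point of $D$.
Its chain homotopy type is an isotopy invariant of singular tangles.
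\end{mainthm}

\begin{maincor}[FI relation, Corollary~\ref{cor:FI}]
If $D$ contains a curl whose vertex is a double point, then $\Kh{D}$ is contractible.
\end{maincor}

The difficulty lies in the slide moves.
The proof in~\cite{IY20} compares two four-term sequences of complexes through three homotopies and two homotopies of second order, which are assembled by a coherence theory for mapping cones.
Crossing change has since been studied in the wider setting of immersed surfaces, with a Frobenius algebra fixed.
Carter, Cooper, Khovanov and Krushkal~\cite{CCKK} check movie moves for double points using a duality that identifies spaces of chain maps with Khovanov homologies of links.
Imori, Sano, Sato and Taniguchi~\cite{ISST} identify crossing change maps, $\hPhi$ among them, with classes in the homology of the Hopf link, and prove isotopy invariance of the resulting cobordism maps.
We do not reprove these functoriality results.

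We show that the slide moves can be settled by one small computation.
Modulo Reidemeister~II moves, they are equivalent to
$\sigma_1^\epsilon\sigma_2^\epsilon\tau_1\leftrightarrow\tau_2\sigma_1^\epsilon\sigma_2^\epsilon$.
In this form, both genus-one morphisms are given by tubes attached next to the endpoints of the \emph{same} complex $\Kh{\sigma_1^\epsilon\sigma_2^\epsilon}$.
Their sum is null-homotopic there, and the homotopy consists of the four saddles of that complex run backward.
The key observation is that this homotopy composes to zero with the remaining differentials, because each composite is a disk minus the same disk.
Hence there is nothing of higher order to correct.
The argument treats over- and under-passing together, and uses neither the third Reidemeister move nor the quantum grading.

Two of the ingredients are well known.
Simplifying a bigon inside a mapping cone is the method of Bar-Natan's proof of the third Reidemeister move~\cite[Section~4.3]{BarNatan}.
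Reversed saddles are the homotopies that move a basepoint through a crossing in the work of Hedden and Ni~\cite{HeddenNi} and of Batson and Seed~\cite{BatsonSeed}; see also~\cite{Sano}.
Our short arguments for the twist move and the first Reidemeister move are essentially those of~\cite{IY20}, and are given in full.
We take from the literature only Bar-Natan's theory for ordinary tangles, the list of moves of singular diagrams, and standard properties of mapping cones.

Section~\ref{sec:Kh} recalls Bar-Natan's complex, and Section~\ref{sec:Phi} defines $\hPhi$.
The invariance under \eqref{eq:moves} is proved in Section~\ref{sec:inv}.
Section~\ref{sec:sing} deals with singular tangles and the FI relation.

\section{The universal Khovanov complex}
\label{sec:Kh}

\subsection{Cobordisms and complexes}
\label{sec:Kh:cob}

Fix a commutative ring $k$.
For a given set of oriented endpoints, consider the $k$-linear category whose objects are compact oriented $1$-manifolds with these endpoints.
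Its morphisms are linear combinations of oriented cobordisms with corners, taken up to diffeomorphism relative to the boundary, modulo three relations:
\begin{itemize}
\item[($S$)] a sphere component equals $0$;
\item[($T$)] a torus component equals $2$;
\item[($4Tu$)] $S_{12}+S_{34}=S_{13}+S_{24}$, where four disjoint disks are chosen in a cobordism $S$, and $S_{ij}$ is obtained by replacing the $i$-th and $j$-th by a tube.
\end{itemize}
We write $\Cob$ for its additive closure.
Smoothings of a diagram are oriented by the checkerboard coloring whose leftmost region is white, and tubes respect orientations.
The local arguments below are the same for both colorings, so we do not mention colorings again.
With formal shifts $\{m\}$, a cobordism $S:W\{m\}\to W'\{n\}$ has \emph{quantum degree} $\chi(S)-\frac12|\partial W|+n-m$.

Let $I$ be the trivial tangle, on two or three strands according to the context, and let $e$ be the cup-cap on two strands.
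Every saddle is denoted by $s$.
The complexes of the two crossings are
\begin{equation}
\label{eq:crossings}
\Kh{\sigma^{-1}}=\bigl(e\{-2\}\xrightarrow{s}\underline{I\{-1\}}\bigr)\ ,\qquad
\Kh{\sigma}=\bigl(\underline{I\{1\}}\xrightarrow{s}e\{2\}\bigr)\ ,
\end{equation}
where the underlined terms have homological degree $0$.

A crossingless planar diagram with holes defines a functor on the categories $\Cob$ which is linear in each hole.
It extends to complexes by taking total complexes with Koszul signs~\cite[Section~5]{BarNatan}.
The \emph{universal Khovanov complex} $\Kh{D}$ is obtained by inserting \eqref{eq:crossings} at the crossings of $D$.
If all inputs but one are fixed, insertion is a functor on complexes.
It preserves homotopies, and it commutes with mapping cones after changing the signs of some summands.
We refer to this as \emph{locality}.

\begin{convention}
The product $XY$ is $X$ stacked on top of $Y$.
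A subscript $j$, as in $e_j$, $\sigma_j$, $\tau_j$, indicates the strands $j$ and $j+1$ out of three.
In a product with a map, a diagram stands for the identity of its complex.
We usually omit quantum shifts.
\end{convention}

\subsection{Reidemeister equivalences}

Let $C^\pm$ be the curl obtained from $\sigma^{\pm1}$ by joining its two right-hand ends, and let $A$ be a single arc.
The degree $0$ term of $\Kh{C^\pm}$ is $A\sqcup S^1$.

\begin{theorem}[{Bar-Natan~\cite[Theorem~1 and Section~4.3]{BarNatan}}]
\label{thm:BN}
The Reidemeister moves induce grading-preserving chain homotopy equivalences on $\Kh{-}$.
For the first two moves, these can be taken as follows.
\begin{enumerate}[label=\upshape(\Roman*)]
\item The equivalence $\rho^-:A\to\Kh{C^-}$ is the birth of the circle.
The equivalence $\rho^+:A\to\Kh{C^+}$ is that birth with a handle on the new disk, minus the saddle splitting the circle off $A$.
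\item Let $E$ be the complex of the two-crossing side of a Reidemeister~II move, and let $U$ be the crossingless side.
Choose the signs of the summands so that
\[
E=\Bigl(E^{-1}\xrightarrow{\binom{s}{s}}U\oplus U^\circ\xrightarrow{\pm(s\ \ -s)}E^1\Bigr)\ ,
\]
where $U^\circ$ is the smoothing containing a circle.
Then
\[
\binom{\id}{\beta}:U\to E\ ,\qquad(\id\ \ {-\gamma}):E\to U
\]
are equivalences.
Here $\beta$ is a saddle followed by the birth of the circle, and $\gamma$ is the death of the circle followed by a saddle.
\end{enumerate}
\end{theorem}

\section{Genus-one morphism}
\label{sec:Phi}

Let $p,q$ be endpoints of a $1$-manifold $W$, possibly equal.
Let $t_{pq}=t_{qp}:W\to W$ be the identity cobordism with a tube attached, one foot next to $p\times[0,1]$ and the other next to $q\times[0,1]$.
For any cobordism $S$, both $t_{pq}S$ and $St_{pq}$ are $S$ with a tube from the component containing $p$ to the component containing $q$.
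Up to diffeomorphism, this surface depends only on the two components.
In particular, $t_{pq}$ commutes with every morphism, so it acts on every complex as a chain map.

The relation ($4Tu$) gives $t_{oq}+t_{o'p}=t_{op}+t_{o'q}$.
In other words,
\begin{equation}
\label{eq:phi}
\varphi_{pq}:=t_{oq}-t_{op}\quad\text{does not depend on the endpoint $o$.}
\end{equation}
Moreover, $\varphi_{pq}S=S\varphi_{pq}=0$ whenever $p$ and $q$ lie on the same component of $S$.

On the two-strand tangle $I$, take $p$ on the left strand and $q$ on the right one, and put
\[
\Phi:=\varphi_{pq}=t_{pq}-t_{pp}:I\to I\ .
\]
This is a tube between the two sheets minus a handle on the left sheet, as in~\cite{IY20}.

\begin{definition}
The \emph{genus-one morphism} $\hPhi:\Kh{\sigma^{-1}}\to\Kh{\sigma}$ is $\Phi$ in homological degree $0$ and zero in the other degrees.
\end{definition}

\begin{proposition}
\label{prop:Phi}
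$\hPhi$ is a chain map of bidegree $(0,0)$.
\end{proposition}
\begin{proof}
The saddles in \eqref{eq:crossings} are connected, so $\Phi s=0$ and $s\Phi=0$.
Both terms of $\Phi$ have Euler characteristic $0$.
Hence $\Phi:I\{-1\}\to I\{1\}$ has quantum degree $0-2+1+1=0$.
\end{proof}

\section{Invariance}
\label{sec:inv}

For chain maps $f:X\to Y$ and $f':X'\to Y'$, we write $f\sim f'$ if there are chain homotopy equivalences $a:X\to X'$ and $b:Y\to Y'$ with $bf\simeq f'a$.
This is an equivalence relation, it is preserved by locality, and $f\sim-f$.
Part (1) of Main Theorem~\ref{main:1} is the following.

\begin{theorem}
\label{thm:inv}
We have
\begin{gather}
\label{eq:slide}
\sigma_1^{-\epsilon}\,\hPhi_2\,\sigma_1^{\epsilon}\sim\sigma_2^{\epsilon}\,\hPhi_1\,\sigma_2^{-\epsilon}\qquad(\epsilon=\pm1)\ ,\\
\label{eq:twist}
\hPhi\,\sigma\sim\sigma\,\hPhi\ .
\end{gather}
In \eqref{eq:twist}, the equivalence on the common target $\Kh{\sigma^2}$ can be taken to be the identity.
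\end{theorem}

The equivalences in the proof are built from signs and Reidemeister~II equivalences, so they also preserve the quantum grading.

\subsection{Maps between mapping cones}

For chain maps $f:E\to B$ and $g:B\to E$, put
\begin{align*}
\Cone(f)^n&=B^n\oplus E^{n+1}\ ,& d&=\begin{pmatrix}d&f\\0&-d\end{pmatrix}\ ,\\
\Fib(g)^n&=B^n\oplus E^{n-1}\ ,& d&=\begin{pmatrix}d&0\\g&-d\end{pmatrix}\ .
\end{align*}
Thus $\Fib(g)$ is a shifted cone.
The homotopy category of an additive category is triangulated~\cite{Verdier}.
By the five lemma, a square realizing $f\sim f'$ therefore induces a homotopy equivalence of the cones.

If $x:B\to B$ is a map of any degree with $xf=0$ and $gx=0$, we set
\[
\widehat x:=\diag(x,0):\Cone(f)\to\Fib(g)\ .
\]

\begin{lemma}
\label{lem:cone}
Let $z:B\to B$ be a chain map with $zf=0$ and $gz=0$.
Then $\widehat z$ is a chain map, and the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
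\item If $z=dh+hd$ with $hf=0$ and $gh=0$, then $\widehat z=d\widehat h+\widehat hd$.
\item If $\iota:U\to E$ and $\pi:E\to U$ are homotopy equivalences, then $\widehat z$ is equivalent under $\sim$ to the map $\widehat z:\Cone(f\iota)\to\Fib(\pi g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Matrix multiplication gives $d\widehat x=\diag(dx,0)$ and $\widehat xd=\diag(xd,0)$.
This proves the first assertion and (a).
The map in (b) is $\diag(\id,\pi)\circ\widehat z\circ\diag(\id,\iota)$, and the two outer factors are homotopy equivalences by the five lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}: the slide moves}

On three strands, name the bottom endpoints $a_1,a_2,a_3$ and the top endpoints $b_1,b_2,b_3$, from left to right.
The five crossingless matchings have the following arcs:
\[
\begin{array}{c|c|c||c|c}
I&e_1e_2&e_2e_1&e_1&e_2\\\hline
a_1b_1&a_1b_3&a_1a_2&a_1a_2&a_1b_1\\
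a_2b_2&a_2a_3&a_3b_1&a_3b_3&a_2a_3\\
a_3b_3&b_1b_2&b_2b_3&b_1b_2&b_2b_3
\end{array}
\]
Each of the first three is one saddle away from each of the last two.
Put $M=e_1\oplus e_2$, and for $W\in\{I,e_1e_2,e_2e_1\}$ define
\[
u_W=\binom{s}{s}:W\to M\ ,\qquad v_W=(s\ \ {-s}):M\to W\ .
\]

\begin{lemma}
\label{lem:disk}
If $W\neq W'$, then $v_{W'}u_W=0$.
\end{lemma}
\begin{proof}
By the table, $W$ and $W'$ glue to a single circle.
Each of the two composites $W\to e_j\to W'$ is bounded by this circle, has no closed component, and has Euler characteristic $3-2=1$.
So both are the disk, and they occur with opposite signs.
\end{proof}

\begin{proposition}
\label{prop:key}
For $\epsilon=\pm1$, we have $\sigma_1^\epsilon\sigma_2^\epsilon\,\hPhi_1\sim\hPhi_2\,\sigma_1^\epsilon\sigma_2^\epsilon$.
\end{proposition}
\begin{proof}
Put $U=e_2e_1$.
Let $(X,Y)=(I,e_1e_2)$ if $\epsilon=1$, and $(X,Y)=(e_1e_2,I)$ if $\epsilon=-1$.
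Up to a shift and the signs of its summands, $\Kh{\sigma_1^\epsilon\sigma_2^\epsilon}$ is the complex
\[
B=\bigl(X\xrightarrow{u_X}\underline{M}\xrightarrow{v_Y}Y\bigr)\ .
\]
We have to compare $B\hPhi_1$ with $\hPhi_2B$.

\medskip\noindent
\emph{Step 1: a common source and target.}
Put $z=\varphi_{a_1a_2}$ and $z'=\varphi_{b_2b_3}$.
By definition, $B\hPhi_1$ and $\hPhi_2B$ are the maps $\widehat z$ and $\widehat{z'}$ associated with the sequences
\[
Be_1\xrightarrow{Bs}B\xrightarrow{z}B\xrightarrow{Bs}Be_1\ ,\qquad
e_2B\xrightarrow{sB}B\xrightarrow{z'}B\xrightarrow{sB}e_2B\ .
\]
(For the first, one matches the Koszul signs by multiplying $B^ne_1$ by $(-1)^n$. This does not affect the map.)

Both $Be_1$ and $e_2B$ are complexes of a Reidemeister~II bigon with crossingless side $U$.
Their middle terms are $e_1e_1\oplus U$ and $U\oplus e_2e_2$, and Theorem~\ref{thm:BN}(II) gives equivalences
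\begin{align*}
\iota&=\binom{\beta}{\id}:U\to Be_1\ ,&\pi&=(\gamma\ \ {-\id}):Be_1\to U\ ,\\
\iota'&=\binom{\id}{\beta}:U\to e_2B\ ,&\pi'&=(\id\ \ {-\gamma}):e_2B\to U\ .
\end{align*}
The saddle $e_je_j\to e_j$ absorbs the circle, so it cancels the birth in $\beta$.
Likewise, the saddle $e_j\to e_je_j$ cancels the death in $\gamma$.
Therefore
\[
(Bs)\iota=u_U=(sB)\iota'\ ,\qquad\pi(Bs)=v_U=\pi'(sB)\ .
\]
By Lemma~\ref{lem:cone}(b), our two maps are thus equivalent to
\[
\widehat z\,,\ \widehat{z'}:\Cone(u_U:U\to B)\longrightarrow\Fib(v_U:B\to U)\ .
\]

\medskip\noindent
\emph{Step 2: the homotopy.}
Put $\theta=t_{a_1b_2}-t_{a_2b_3}$.
Applying \eqref{eq:phi} with $o=b_3$ for $z$ and with $o=a_1$ for $z'$, we get
\[
z+z'=(t_{b_3a_2}-t_{b_3a_1})+(t_{a_1b_3}-t_{a_1b_2})=-\theta\ .
\]
Define a map of degree $-1$ on $B$ by
\[
h=\bigl(X\xleftarrow{\ v_X\ }M\xleftarrow{\ -u_Y\ }Y\bigr)\ .
\]
The saddles between $I$ and $e_1$, and between $e_2$ and $e_1e_2$, take place at the upper crossing, of which $a_1$ and $b_2$ are opposite ends.
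Such a saddle followed by its reverse is therefore $t_{a_1b_2}$.
The other saddles of $B$ take place at the lower crossing and give $t_{a_2b_3}$ in the same way.
It follows that
\[
v_Iu_I=\theta\ ,\qquad v_{e_1e_2}u_{e_1e_2}=-\theta\ ,\qquad
u_Iv_I-u_{e_1e_2}v_{e_1e_2}=\begin{pmatrix}\theta&0\\0&\theta\end{pmatrix}\ ,
\]
where the off-diagonal entries cancel because saddles at different crossings commute.
These three identities say that $dh+hd=\epsilon\theta=-\epsilon(z+z')$.

Finally, Lemma~\ref{lem:disk} gives
\[
hu_U=v_Xu_U=0\ ,\qquad v_Uh=-v_Uu_Y=0\ .
\]
By Lemma~\ref{lem:cone}(a), $\widehat z+\widehat{z'}$ is null-homotopic.
Hence $B\hPhi_1\sim\widehat z\simeq-\widehat{z'}\sim\hPhi_2B$.
\end{proof}

Now multiply both sides of Proposition~\ref{prop:key} by $\sigma_1^{-\epsilon}$ on top and by $\sigma_2^{-\epsilon}$ at the bottom.
This gives
\[
(\sigma_1^{-\epsilon}\sigma_1^{\epsilon})\,\sigma_2^\epsilon\,\hPhi_1\,\sigma_2^{-\epsilon}
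\sim\sigma_1^{-\epsilon}\,\hPhi_2\,\sigma_1^\epsilon\,(\sigma_2^\epsilon\sigma_2^{-\epsilon})\ .
\]
The bigons in parentheses are disjoint from the crossing being changed, so their Reidemeister~II equivalences commute with $\hPhi$.
Removing them proves \eqref{eq:slide}.

\begin{remark}
Up to sign, $h$ is the differential of $\Kh{\sigma_1^{-\epsilon}\sigma_2^{-\epsilon}}$, in which the moving strand passes on the other side.
The identities $hu_U=0$ and $v_Uh=0$ express that the same $u_U$ and $v_U$ are chain maps for both ways of passing.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:inv}: the twist move}

The complexes $\Kh{\sigma^{-1}\sigma}$ and $\Kh{\sigma\sigma^{-1}}$ both have $I\oplus ee$ in degree $0$.
By Theorem~\ref{thm:BN}(II), there are equivalences $\iota:I\to\Kh{\sigma^{-1}\sigma}$ and $\iota':I\to\Kh{\sigma\sigma^{-1}}$ whose $I$-components are the identity.
Both $\hPhi\sigma$ and $\sigma\hPhi$ vanish on $ee$ and restrict to $\Phi$ on $I$.
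Hence
\[
(\hPhi\sigma)\circ\iota=\Phi=(\sigma\hPhi)\circ\iota':I\to\Kh{\sigma^2}^0=I\ .
\]
If $\pi$ is a homotopy inverse of $\iota$, then $\hPhi\sigma\simeq(\sigma\hPhi)\circ\iota'\pi$.
This proves \eqref{eq:twist} and completes the proof of Theorem~\ref{thm:inv}.\qed

\section{The complex of a singular tangle}
\label{sec:sing}

\subsection{Definition}

\begin{definition}
Put $\Kh{\tau}:=\Cone(\hPhi:\Kh{\sigma^{-1}}\to\Kh{\sigma})$.
For a singular tangle diagram $D$, the complex $\Kh{D}$ is obtained by inserting \eqref{eq:crossings} at the crossings and $\Kh{\tau}$ at the double points, as in Section~\ref{sec:Kh:cob}.
\end{definition}

If $D$ has no double point, this is Bar-Natan's complex.
Inserting $\hPhi$ at one vertex gives a chain map $\hPhi:\Kh{D^-}\to\Kh{D^+}$ of bidegree $(0,0)$.

\begin{proposition}
\label{prop:skein}
If $D^\pm$ are the two resolutions of a double point of $D$, then
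\[
\Kh{D}\cong\Cone\bigl(\hPhi:\Kh{D^-}\to\Kh{D^+}\bigr)\ .
\]
\end{proposition}
\begin{proof}
By locality, insertion at that double point commutes with cones.
\end{proof}

In particular, $\Kh{D}$ is isomorphic to the iterated cone constructed in~\cite{IY20}.

\subsection{Invariance}

Two diagrams represent isotopic oriented singular tangles exactly when they are related by planar isotopies, Reidemeister moves and the moves \eqref{eq:moves}.
This is the generating set of Bataineh, Elhamdadi, Hajij and Youmans~\cite{BEHY}.
They state it for links, but their derivations of the other moves are local.

\begin{theorem}
\label{thm:sing}
The chain homotopy type of $\Kh{D}$ is unchanged by the Reidemeister moves and the moves \eqref{eq:moves}.
It is therefore an isotopy invariant of singular tangles.
\end{theorem}
\begin{proof}
By locality, it suffices to compare the two sides of each move.
For the Reidemeister moves, this is Theorem~\ref{thm:BN}.
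For a move in \eqref{eq:moves}, the two complexes are the cones of the two maps in \eqref{eq:slide} or \eqref{eq:twist}, by Proposition~\ref{prop:skein}.
These cones are homotopy equivalent by Theorem~\ref{thm:inv}.
\end{proof}

Any linear functor out of $\Cob$ preserves cones and homotopies.
Thus Main Theorem~\ref{main:2} applies in particular to Khovanov, Lee and Bar-Natan homology.

\subsection{The FI relation}

\begin{theorem}
\label{thm:RI}
Let $D^\pm$ be obtained from a singular tangle diagram $D$ by replacing an arc with the curl $C^\pm$.
Then $\hPhi\circ\rho^-=\rho^+$ as chain maps $\Kh{D}\to\Kh{D^+}$.
\end{theorem}
\begin{proof}
By locality, we may take $D=A$.
Choosing $o=q$ in \eqref{eq:phi} gives $\Phi=t_{qq}-t_{qp}$, where $q$ lies on the strand that is closed into the circle.
After the birth $\rho^-$, the first term puts a handle on the new disk.
The second term joins that disk to the sheet over $A$, which yields the splitting saddle.
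The difference is $\rho^+$.
\end{proof}

For a curl on the left, the same computation with $o=p$ gives $\hPhi\circ\rho^-=-\rho^+$.

\begin{corollary}
\label{cor:FI}
If $D$ contains a curl whose vertex is a double point, then $\Kh{D}$ is contractible.
\end{corollary}
\begin{proof}
Since $\rho^-$ and $\rho^+$ are homotopy equivalences, so is the map $\hPhi$ at that vertex.
Its cone is therefore contractible, and this cone is $\Kh{D}$ by Proposition~\ref{prop:skein}.
\end{proof}

\end{document}
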